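\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Fbar}{\overline{F}}

\begin{document}

\title{Random sums with a heavy-tailed number of terms:\\ short elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robert and Segers gave four sets of conditions under which a random sum has asymptotically the same tail as the number of terms multiplied by their mean. We prove all four theorems from the law of large numbers and Markov's inequality. If the claim number has a consistently varying tail, one first-passage recursion controls deviations in both directions, and no moment of the claim sizes beyond the first is needed. If the claim number is in the Gumbel domain of attraction, we pass to its cube root or square root, which is long-tailed, and apply Chernoff's bound once. In all four theorems the hypotheses can be weakened at no extra cost.

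\medskip\noindent
\emph{Key words:} Collective risk model; Consistent variation; First passage; Long-tailed distribution; Random sum; Square-root insensitivity.
\end{abstract}

\section{Introduction}
\label{S:intro}

The collective risk model describes the loss on an insurance portfolio by
\[
  S_N=X_1+\cdots+X_N,
\]
where $N$ counts the claims and the claim sizes $X_i$ are nonnegative, independent and identically distributed (iid), with mean $\mu$. Write $G(x)=\Pr[N>x]$ and $\Fbar(x)=\Pr[X_1>x]$. For subexponential claims and an independent light-tailed count, a large loss is typically due to one large claim \citep[Theorem~A3.20]{EKM}. When it is the count that has the heavier tail, a large loss should instead consist of many ordinary claims, so that
\begin{equation}
\label{E:main}
  \Pr[S_N>x]\sim\Pr[N>x/\mu],\qquad x\to\infty.
\end{equation}
For regularly varying $G$, see \citet{Stam} and \citet{FGMS}. In response to a question of \citet{Schmidli}, \citet[Theorems~3.1, 3.2, 4.1 and 4.2]{RS} proved eq.~\eqref{E:main} in each of the following four situations; the terminology is recalled in Section~\ref{S:prelim}.
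\begin{itemize}
\item[(A)] $G$ is consistently varying, $\E[X_1^r]<\infty$ for some $r>1$, and $x\Fbar(x)=o(G(x))$.
\item[(B)] $N$ is independent of the claim sizes, $G$ is consistently varying, and $\E[X_1^r]<\infty$ for some $r>1$. Either $\E[N]<\infty$ and $\Fbar(x)=o(G(x))$, or $\E[N]=\infty$ and $\E[N\1(N\le x)]=O(x^qG(x))$ for some $q\in[1,r)$.
\item[(C)] $\E[e^{\gamma X_1}]<\infty$ for some $\gamma>0$, and $N$ is in the Gumbel domain of attraction with an auxiliary function $a$ such that $a(x)/x^{2/3}\to\infty$.
\item[(D)] $N$ is independent of the claim sizes, $\E[e^{\gamma X_1}]<\infty$ for some $\gamma>0$, and $N$ is in the Gumbel domain of attraction with $\liminf_{x\to\infty}\log a(x)/\log x>1/2$.
\end{itemize}
In (A) and (C), the count may depend on the claim sizes in any way.

The contribution of the present paper is a short, self-contained proof of these four results. Two observations carry it. First, a random walk that makes no jump larger than $x$ can only exceed $3x$ by passing $x$ and then rising by $x$ a second time. Under a negative drift the second rise has vanishing probability. This gives a contracting recursion, which settles (A) and (B) without any rate of convergence in the law of large numbers. The device is that of the inequality of \citet{HJ} and of the good-$\lambda$ inequalities of \citet{Burkholder}. Second, $\sqrt{S_n}-\sqrt n$ has an exponential tail uniformly in $n$, and a long-tailed variable does not notice such a perturbation. This settles (D). The condition that $\sqrt N$ be long-tailed, known as square-root insensitivity, is taken from the work of \citet{FK} and \citet{JMZ} on sampling at a heavy-tailed time. For (C) we follow the outline of Robert and Segers, with lighter tools.

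Section~\ref{S:prelim} collects the definitions and proves four lemmas. Cases (A) and (B) are treated in Section~\ref{S:CV}, and cases (C) and (D) in Section~\ref{S:Gumbel}. Section~\ref{S:discussion} compares the argument with earlier ones, and Section~\ref{S:appl} gives an application. Nothing in the last two sections is needed for the proofs.

Throughout, $N$ takes values in $\{0,1,2,\ldots\}$, $G(x)>0$ for all $x$, and $0<\mu<\infty$. Independence of $N$ and $\{X_i\}$ is assumed only where stated. We put $S_0=0$ and $S_n=X_1+\cdots+X_n$. The smallest integer not below $y$ is $\ceil y$, and $\1(A)$ is the indicator of the event $A$. The symbols $\sim$, $o$ and $O$ refer to the argument tending to infinity. Relation~\eqref{E:main} holds for the claims $X_i$ if and only if it holds for the claims $X_i/\mu$.

\section{Preliminaries}
\label{S:prelim}

\subsection{Consistent variation}

The tail $G$ is \emph{consistently varying} if
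\begin{equation}
\label{E:CV}
  \lim_{y\uparrow1}\limsup_{x\to\infty}\frac{G(yx)}{G(x)}=1,
  \quad\text{or equivalently}\quad
  \lim_{y\downarrow1}\liminf_{x\to\infty}\frac{G(yx)}{G(x)}=1.
\end{equation}
A positive nonincreasing function $f$ on $(0,\infty)$ is \emph{dominatedly varying} if $f(yx)=O(f(x))$ for every $y>0$. By iteration it is enough to check this for a single $y<1$, so \eqref{E:CV} implies that $G$ is dominatedly varying. For such a function $f$, the condition $\Fbar=o(f)$ is not affected by rescaling the claims.

\subsection{Domains of attraction and long tails}

The count $N$ is in the \emph{Gumbel domain of attraction}, with auxiliary function $a>0$, if
\begin{equation}
\label{E:Gumbel}
  \lim_{x\to\infty}\frac{G(x+ya(x))}{G(x)}=e^{-y},\qquad y\in\mathbb R.
\end{equation}
A random variable $Y$ with tail $L(s)=\Pr[Y>s]>0$ is \emph{long-tailed} if $L(s-1)\sim L(s)$. By iteration and monotonicity, $L(s+u)\sim L(s)$ then holds for every real $u$. Part~(i) of the next lemma is the only use we make of \eqref{E:Gumbel}. Part~(ii) is standard; see \citet[Chapter~2]{FKZ} for background.

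\begin{lem}
\label{L:long}
\textup{(i)} Let $k\in\{2,3\}$. If \eqref{E:Gumbel} holds and $a(x)/x^{1-1/k}\to\infty$, then $N^{1/k}$ is long-tailed.

\textup{(ii)} If $L$ is the tail of a long-tailed variable and $\eta>0$, there is a constant $C$ such that
\begin{equation}
\label{E:Potter}
  L(s-u)\le Ce^{\eta u}L(s),\qquad s\in\mathbb R,\ u\ge0.
\end{equation}
\end{lem}

\begin{proof}
(i) Fix $\eps>0$ and put $x=s^k$. For large $s$ we have $(s-1)^k\ge x-kx^{1-1/k}\ge x-\eps a(x)$. Hence
\[
  1\le\frac{G((s-1)^k)}{G(s^k)}\le\frac{G(x-\eps a(x))}{G(x)}\to e^{\eps},
\]
and $\eps$ is arbitrary.

(ii) Choose $s_0$ such that $L(v-1)\le e^\eta L(v)$ for $v\ge s_0$, and descend from $s$ in $\ceil u$ unit steps. Each step starting in $[s_0,\infty)$ multiplies $L$ by at most $e^\eta$, and the other steps together multiply it by at most $1/L(s_0)$. So $C=e^\eta/L(s_0)$ will do.
\end{proof}

\subsection{Deviations of partial sums}

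In this subsection, $\mu=1$. For $0<h<x$, put
\[
  N_x=\min(N,\ceil{2x}),\qquad \Delta(x,h)=\Pr[\,|S_{N_x}-N_x|>h\,].
\]
Note that $N_x\le\ceil{2x}\le3x$ for $x\ge1$.

\begin{lem}
\label{L:sandwich}
For $0<h<x$,
\[
  G(x+h)-\Delta(x,h)\le\Pr[S_N>x]\le G(x-h)+\Delta(x,h).
\]
\end{lem}

\begin{proof}
If $N>x+h$ and $S_N\le x$, then $N_x>x+h$ and $S_{N_x}\le x$. If $N\le x-h$ and $S_N>x$, then $N_x=N$. In both cases $|S_{N_x}-N_x|>h$.
\end{proof}

We need two bounds on deviations. The first requires only a finite mean. For $\eps>0$, define
\[
  W_k=|S_k-k|-\eps k,\qquad M_n=\max_{0\le k\le n}W_k,\qquad
  U(x)=\sup_{n\ge1}\frac{\Pr[M_n>x]}{n}.
\]

\begin{lem}
\label{L:passage}
If $f$ is dominatedly varying and $\Fbar(x)=o(f(x))$, then $U(x)=o(f(x))$.
\end{lem}

\begin{proof}
By the strong law of large numbers, $M_\infty=\sup_kW_k$ is almost surely finite. By the triangle inequality,
\begin{equation}
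\label{E:subadd}
  W_{k+j}-W_k\le|S_{k+j}-S_k-j|-\eps j.
\end{equation}
The supremum over $j\ge0$ of the right-hand side is a copy of $M_\infty$, independent of $X_1,\ldots,X_k$.

Let $x\ge1$ and let $\tau$ be the first $k$ with $W_k>x$. Suppose that $M_n>3x$ and that $X_1,\ldots,X_n\le x$. Then $1\le\tau\le n$, and $W_\tau\le W_{\tau-1}+|X_\tau-1|\le2x$. So after time $\tau$ the sequence $W$ rises above $W_\tau+x$. Summing over the values of $\tau$ and using \eqref{E:subadd}, we get
\[
  \Pr[M_n>3x]\le n\Fbar(x)+\Pr[M_n>x]\Pr[M_\infty>x],
\]
and therefore
\begin{equation}
\label{E:recursion}
  U(3x)\le\Fbar(x)+\Pr[M_\infty>x]\,U(x).
\end{equation}
Put $R=U/f$. Since $f(x)=O(f(3x))$, eq.~\eqref{E:recursion} gives
\[
  R(3x)\le\delta(x)\{1+R(x)\},\qquad\text{where }\delta(x)\to0.
\]
In particular, $R(3x)\le\max\{1,R(x)\}$ for all $x$ from some $x_0$ on. Since $U\le1$, the function $R$ is bounded on $[x_0,3x_0]$, and hence on $[x_0,\infty)$. The last display now yields $R(3x)\to0$.
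\end{proof}

The second bound is Chernoff's.

\begin{lem}
\label{L:Chernoff}
If $\E[e^{\gamma X_1}]<\infty$ for some $\gamma>0$, there is $c>0$ such that
\[
  \Pr[\,|S_n-n|\ge u\,]\le2\exp(cnt^2-tu),\qquad 0\le t\le\gamma/2,\ u\ge0,\ n\ge1.
\]
\end{lem}

\begin{proof}
Take $c>\E[(X_1-1)^2e^{\gamma|X_1-1|/2}]$. From $e^z\le1+z+z^2e^{|z|}$ we obtain $\E[e^{\pm t(X_1-1)}]\le1+ct^2\le e^{ct^2}$. Apply Markov's inequality to $e^{\pm t(S_n-n)}$.
\end{proof}

\section{Main results: Consistent variation}
\label{S:CV}

Both theorems of this section follow from Lemma~\ref{L:passage}. They differ only in the factor by which $U$ is multiplied: the largest possible value of $N_x$ in general, and the mean of $N_x$ under independence. Theorem~\ref{T:CV} is case (A) with the moment condition removed.

\begin{thm}
\label{T:CV}
If $G$ is consistently varying and $x\Fbar(x)=o(G(x))$, then $\Pr[S_N>x]\sim\Pr[N>x/\mu]$.
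\end{thm}

\begin{proof}
The function $f(x)=G(x)/x$ is dominatedly varying and $\Fbar=o(f)$, so we may assume $\mu=1$. Fix $0<\eps<1/4$ and let $x\ge1$. Since $N_x\le3x$,
\begin{equation}
\label{E:DeltaM}
  \Delta(x,4\eps x)\le\Pr[M_{N_x}>\eps x].
\end{equation}
By Lemma~\ref{L:passage}, the right-hand side is at most
\begin{equation}
\label{E:dep}
  \Pr[M_{\ceil{2x}}>\eps x]\le3x\,U(\eps x)=o(xf(x))=o(G(x)).
\end{equation}
Lemma~\ref{L:sandwich} then gives
\[
  \frac{G((1+4\eps)x)}{G(x)}-o(1)\le\frac{\Pr[S_N>x]}{G(x)}\le\frac{G((1-4\eps)x)}{G(x)}+o(1).
\]
Let $x\to\infty$ and then $\eps\downarrow0$, using \eqref{E:CV}.
\end{proof}

\begin{thm}
\label{T:CV2}
Let $N$ be independent of $\{X_i\}$ and put $m(x)=\E[\min(N,x)]$. If $G$ is consistently varying and
\begin{equation}
\label{E:cond}
  m(x)\Fbar(x)=o(G(x)),
\end{equation}
then $\Pr[S_N>x]\sim\Pr[N>x/\mu]$.
\end{thm}

\begin{proof}
The function $m$ is positive and nondecreasing on $(0,\infty)$, and $m(3x)\le3m(x)$. So $f=G/m$ is dominatedly varying, and $\Fbar=o(f)$. Repeat the previous proof with this $f$. In place of \eqref{E:dep}, condition on $N$ to get
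\[
  \Pr[M_{N_x}>\eps x]\le\E[N_x]\,U(\eps x)\le3m(x)\,U(\eps x)=o(G(x)).\qedhere
\]
\end{proof}

\paragraph*{Remark.}
Theorem~\ref{T:CV2} contains case (B). In the first alternative of (B), $m$ is bounded by $\E[N]$, and \eqref{E:cond} follows. In the second,
\[
  m(x)=\E[N\1(N\le x)]+xG(x)=O(x^qG(x)),
\]
while $\Fbar(x)\le\E[X_1^r]x^{-r}=o(x^{-q})$, and \eqref{E:cond} follows again.

\section{Main results: Gumbel domain of attraction}
\label{S:Gumbel}

By Lemma~\ref{L:long}(i), $N^{1/3}$ is long-tailed in case (C). In case (D) we have $a(x)/x^{1/2}\to\infty$, so $N^{1/2}$ is long-tailed. The two theorems below therefore contain (C) and (D), respectively.

\begin{thm}
\label{T:Gumbel}
If $\E[e^{\gamma X_1}]<\infty$ for some $\gamma>0$ and $N^{1/3}$ is long-tailed, then $\Pr[S_N>x]\sim\Pr[N>x/\mu]$.
\end{thm}

\begin{proof}
Assume $\mu=1$ and let $L$ be the tail of $N^{1/3}$. For $s>1$ we have $(s-1)^3\le s^3-s^2$ and $s^3+s^2\le(s+1)^3$, so Lemma~\ref{L:sandwich} gives
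\[
  L(s+1)-\Delta(s^3,s^2)\le\Pr[S_N>s^3]\le L(s-1)+\Delta(s^3,s^2).
\]
Apply Lemma~\ref{L:Chernoff} with $t=\theta/s$, where $\theta=\min\{\gamma/2,1/(6c)\}$:
\[
  \Delta(s^3,s^2)\le\sum_{1\le n\le3s^3}\Pr[\,|S_n-n|>s^2\,]
  \le6s^3e^{(3c\theta^2-\theta)s}\le6s^3e^{-\theta s/2}.
\]
This is $o(L(s))$, because $L(0)\le Ce^{\theta s/4}L(s)$ by \eqref{E:Potter}. Hence $\Pr[S_N>s^3]\sim L(s)=G(s^3)$.
\end{proof}

\begin{thm}
\label{T:Gumbel2}
Let $N$ be independent of $\{X_i\}$. If $\E[e^{\gamma X_1}]<\infty$ for some $\gamma>0$ and $N^{1/2}$ is long-tailed, then $\Pr[S_N>x]\sim\Pr[N>x/\mu]$.
\end{thm}

\begin{proof}
Assume $\mu=1$, let $L$ be the tail of $N^{1/2}$, and put $\theta=\gamma/2$. For $n\ge1$ we have $|\sqrt{S_n}-\sqrt n|\le|S_n-n|/\sqrt n$. Lemma~\ref{L:Chernoff} with $t=\theta/\sqrt n$ therefore gives
\[
  \Pr[\,|\sqrt{S_n}-\sqrt n|\ge u\,]\le\min\{1,2e^{c\theta^2-\theta u}\}=\Pr[Z>u],\qquad u\in\mathbb R,
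\]
where $Z$ is a positive constant plus an exponential variable of rate $\theta$. The bound is trivially true for $n=0$ too. Taking $u=\pm(s-\sqrt n)$, we find
\[
  \Pr[\sqrt n>s+Z]\le\Pr[\sqrt{S_n}>s]\le\Pr[\sqrt n>s-Z].
\]
Multiply by $\Pr[N=n]$, sum over $n$ and divide by $L(s)=G(s^2)$. For $s\ge0$, this yields
\[
  \E\biggl[\frac{L(s+Z)}{L(s)}\biggr]\le\frac{\Pr[S_N>s^2]}{G(s^2)}\le\E\biggl[\frac{L(s-Z)}{L(s)}\biggr].
\]
Both integrands tend to $1$ as $s\to\infty$. By \eqref{E:Potter}, both are bounded by the integrable variable $Ce^{\theta Z/2}$. Dominated convergence completes the proof.
\end{proof}

\paragraph*{Example.}
If $G(x)\sim\exp(-x^\beta)$ with $\beta>0$, then $N^{1/k}$ is long-tailed exactly when $\beta<1/k$. This recovers the ranges $\beta<1/3$ and $\beta<1/2$ of Robert and Segers. Theorem~\ref{T:Gumbel2} also applies to $G(x)\sim\exp(-\sqrt x/\log x)$, for which $a(x)\sim2\sqrt x\log x$ and (D) fails.

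\section{Discussion}
\label{S:discussion}

For (A) and (B), \citet{RS} bound upper deviations by a Fuk--Nagaev type inequality quoted from \citet[Lemma~2.3]{Tang}. They bound lower deviations separately, and compare both with a polynomial minorant of $G$ obtained from its Matuszewska index. Later work on independent counts includes \citet{ALS}, \citet{DFK} and \citet{Olvera}. Olvera-Cravioto allows random weights, and uses truncation, exponential bounds and a moment of order above one. Denisov, Foss and Korshunov assume that $\E[N]<\infty$ and that the claim distribution is in the class $\mathcal S^*$, and they also cover comparable tails. Their Theorem~2, a bound on $\Pr[S_n>x]$ that is linear in $n$ when the drift is negative, is the closest relative of Lemma~\ref{L:passage} known to us. It is derived from the uniform asymptotics of \citet{Korshunov} for maxima of random walks. In our argument, the recursion \eqref{E:recursion} takes the place of all these tools.

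For (C) and (D), Robert and Segers use Cram\'er's theorem on moderate deviations and the integral representation of tails in the Gumbel domain. For (D) they also cut the range of $N$ into zones, whose number grows as the lower order of $a$ approaches $1/2$. Taking roots removes the need for all three steps. The critical role of the exponent $1/2$ goes back to \citet{AKS} and \citet{FK}. The statement of Theorem~\ref{T:Gumbel2} belongs with the sampling theorems of \citet{FK} and \citet{JMZ}, as does the idea of absorbing an independent shift of order $\sqrt x$. What we offer there is the short proof.

Finally, the condition that comes out of the recursion under independence cannot be improved.

\begin{prop}
\label{P:necessary}
Let $N$ be independent of $\{X_i\}$ and let $G$ be consistently varying. Then \eqref{E:main} implies \eqref{E:cond}.
\end{prop}

\begin{proof}
Assume $\mu=1$ and fix $y>1$. A finite mean implies $x\Fbar(x)\to0$. For $n\le x$,
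\[
  \Pr[S_n>x]\ge n\Fbar(x)\{1-\Fbar(x)\}^{n-1}\ge n\Fbar(x)\{1-x\Fbar(x)\}.
\]
For $n>yx$, we have $\Pr[S_n>x]\ge\Pr[S_{\ceil{yx}}>x]\to1$ by the law of large numbers. Hence
\[
  \Pr[S_N>x]\ge\{1-o(1)\}\bigl(\E[N\1(N\le x)]\Fbar(x)+G(yx)\bigr).
\]
Divide by $G(x)$, and let $x\to\infty$ and then $y\downarrow1$. By \eqref{E:main} and \eqref{E:CV}, we obtain $\E[N\1(N\le x)]\Fbar(x)=o(G(x))$. The remaining part of $m(x)\Fbar(x)$ is $xG(x)\Fbar(x)$, which is also $o(G(x))$.
\end{proof}

\section{Applications}
\label{S:appl}

\paragraph*{Earthquake insurance.}
In the model of \citet[Section~6]{RS}, the claim number has a regularly varying tail with exponent close to one. Consider the borderline case $G(x)\sim b/x$ with $b>0$, and suppose that the count is independent of the claim sizes. Then $m(x)=\int_0^xG(y)\,dy\sim b\log x$. By Theorem~\ref{T:CV2} and Proposition~\ref{P:necessary},
\[
  \Pr[S_N>x]\sim b\mu/x\quad\text{if and only if}\quad\Fbar(x)\,x\log x\to0.
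\]
The criterion is met, for instance, when $\Fbar(x)\sim x^{-1}(\log x)^{-2}$. Such claims have no moment of order above one and so fall outside (A)--(D).

\end{document}
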